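\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{exs}{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\defin}[1]{\emph{\textbf{#1}}}

\begin{document}

\title{Computing invariant measures: the finite-dimensional threshold}
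\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galatolo, Hoyrup and Rojas proved that an invariant measure is computable when it is isolated in a suitable recursively compact class of measures. We extend their theorem from isolated measures to locally finite-dimensional families, and show that finite dimension is the exact threshold: the shape of the simplex of invariant measures forces a computable system to have a computable invariant measure if and only if this simplex is finite-dimensional.

The proof rests on a complete description of the sets of invariant measures of computable systems on recursively compact spaces, together with their SRB measures. They are exactly the recursively compact Choquet simplices with a marked limit computable point, and all of them occur for minimal real-analytic diffeomorphisms of the two-torus. In particular, such a diffeomorphism may have only countably many ergodic measures and no computable invariant measure.
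\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The long term statistics of a map $T:X\to X$ are described by the set $\M(T)$ of its invariant probability measures. When $T$ is given by a program, one would like to have a program for at least one of these measures, approximating it at any requested precision. A measure for which such a program exists is called computable.

The basic result on this question is due to Galatolo, Hoyrup and Rojas \cite[Theorem A]{GHR}. Let $T$ be computable outside a set $D$, and let $V$ be a recursively compact set of measures vanishing on $D$ (definitions are recalled in section \ref{s.prelim}). Then an invariant measure which is isolated among the invariant measures in $V$ is computable. The same paper gives an interval map with a non-computable SRB measure, and a circle map without computable invariant measures. Both maps have uncountably many fixed points.

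There is a wide gap between the theorem and these examples. Since $\M(T)$ is convex, isolation in the set of all measures means unique ergodicity. One may hope that much weaker conditions suffice, such as having countably many ergodic measures, perhaps together with minimality or analyticity. Recall that for a continuous map of a compact metric space, $\M(T)$ is a Choquet simplex whose extreme points are the ergodic measures. We are led to the following questions.

\begin{problem}\label{problem}\
\begin{enumerate}
\item[\textbf{a)}] For which simplices $K$ does every computable system with $\M(T)$ affinely homeomorphic to $K$ have a computable invariant measure?
\item[\textbf{b)}] Up to a computable change of affine coordinates, which sets are the sets of invariant measures of computable systems, and which of their points can be SRB measures?
\end{enumerate}
\end{problem}

The closest earlier work is by Coronel, Frank, Hoyrup and Rojas \cite{CFHR}. They realize every \emph{finite-dimensional} recursively compact simplex by a computable minimal Cantor system, and obtain a system with two ergodic measures, neither of them computable. Eagle \cite{Ea} gives a similar example for traces on operator algebras. The theorem of \cite{GHR} and its circle example are extended to equilibrium states in \cite{BHLZ}. Rojas and Yampolsky \cite{RY} construct computable logistic maps with a non-computable SRB measure. For cellular automata, limit measures are characterized in terms of computability in \cite{HS}.

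We answer both questions. The first result replaces isolation, which is dimension zero, by any finite dimension.

\begin{thmA}
Let $X$ be a computable metric space and let $T:X\to X$ be a Borel map, computable on $X\setminus D$. Let $V$ be a recursively compact set of probability measures vanishing on $D$, and let $\mu\in V\cap\M(T)$. Suppose that some weak neighborhood $U$ of $\mu$ in $V\cap\M(T)$ spans an affine space of dimension at most $k<\infty$. Then:
\begin{enumerate}
\item there are bounded computable functions $f_1,\dots,f_k$ such that $\mu$ can be computed from the $k$ numbers $\int f_i\,d\mu$;
\item $\mu$ is a limit, in total variation, of computable invariant measures belonging to the convex hull of $U$.
\end{enumerate}
\end{thmA}

The case $k=0$ is the theorem of \cite{GHR}. The proof is short. It combines their argument with the reason why finite-dimensional convex sets have computable points (see Le Roux and Ziegler \cite{LZ}). Most of our work goes into showing that one cannot go further. Infinite-dimensional convex sets without computable points are known (see e.g.\ \cite{Ne}), but we need one of \emph{every} possible shape, and it has to come from a dynamical system.

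\begin{thmB}
Let $K$ be the simplex of invariant measures of some computable map of a recursively compact space. The following are equivalent:
\begin{enumerate}
\item $K$ is finite-dimensional;
\item every computable map $T$ of a recursively compact space, with $\M(T)$ affinely homeomorphic to $K$, has a computable invariant measure;
\item every computable minimal real-analytic diffeomorphism $T$ of $\T^2$, with $\M(T)$ affinely homeomorphic to $K$, has a computable invariant measure.
\end{enumerate}
\end{thmB}

The main tool is the answer to Problem \ref{problem} b). Every metrizable Choquet simplex embeds affinely in the Hilbert cube $Q=[0,1]^\N$. We say that $T$ \defin{realizes} a set $K\subset Q$ if there is an affine bijection $\Psi:K\to\M(T)$ which is computable and has a computable inverse.

\begin{thmC}
Let $K\subset Q$ be convex and let $\zeta\in K$. The following are equivalent:
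\begin{enumerate}
\item $K$ is a recursively compact Choquet simplex and $\zeta$ is limit computable;
\item $K$ is realized by a computable map of a recursively compact space, in such a way that $\Psi(\zeta)$ is SRB with respect to some computable reference measure;
\item $K$ is realized by a computable minimal real-analytic diffeomorphism of $\T^2$, in such a way that the basin of $\Psi(\zeta)$ has full Lebesgue measure.
\end{enumerate}
In (3), programs for the diffeomorphism and for $\Psi^{\pm1}$ can be computed from descriptions of $K$ and $\zeta$.
\end{thmC}

The dimension of the torus cannot be lowered, since minimal circle homeomorphisms are uniquely ergodic. The theorem turns questions about smooth systems into questions about convex sets, and yields the following stronger forms of the examples of \cite{GHR}.

\begin{exs}
There is a computable minimal real-analytic diffeomorphism of $\T^2$ whose ergodic measures form a convergent sequence together with its limit, and which has no computable invariant measure. For each $k\ge2$ there is another one with exactly $k$ ergodic measures, none of them computable, one of which has a basin of full Lebesgue measure.
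\end{exs}

If computability is ignored, our construction shows that \emph{every metrizable Choquet simplex is the set of invariant measures of a minimal real-analytic diffeomorphism of $\T^2$}. We have not found this statement in the literature either. Downarowicz \cite{Do} realized all simplices by minimal subshifts, Cortez and Rivera-Letelier \cite{CR} by post-critical sets of logistic maps, and Lin and Tian \cite{LT} by minimal Cantor sets of smooth diffeomorphisms in dimension at least three. Work on minimal homeomorphisms of manifolds has been announced in \cite{Kw,Ba}. Minimal diffeomorphisms with a prescribed finite number of ergodic measures were built by Windsor \cite{Wi} and, in the analytic class, by Banerjee and Kunde \cite{BK}.

Like the last two papers, we use the approximation by conjugation method of Anosov and Katok \cite{AK} (see \cite{FK}), and as in \cite{BK} we obtain analyticity from entire changes of coordinates. Ours cannot preserve area, because Lebesgue measure is computable. We therefore work with entire maps having a non-vanishing Jacobian, whose inverses need not be entire.

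\subsection{Plan of the paper}
Section \ref{s.prelim} collects the facts we need from computable analysis. Theorem A is proved in section \ref{s.finite}. Section \ref{s.simplices} is about simplices and involves no dynamics. Theorem C is proved in section \ref{s.real}. In section \ref{s.examples} we deduce Theorem B and the examples.

\section{Preliminaries on computable analysis}\label{s.prelim}

\subsection{Recursively compact sets}\label{ss.compact}
We use the terminology of \cite{GHR}. A \defin{computable metric space} is a complete metric space with a dense sequence of \emph{ideal points} whose mutual distances are uniformly computable. We assume that the distance $d$ is bounded by $1$, replacing it by $\min(d,1)$ if necessary. An \emph{ideal ball} has an ideal center and a rational radius. A set is \defin{recursively open} if it is the union of a recursively enumerable (r.e.) family of ideal balls. A map is \defin{computable on} a set $C$ if the preimages of ideal balls agree on $C$ with uniformly recursively open sets. A compact set is \defin{recursively compact} if its finite covers by ideal balls form an r.e.\ set.

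A point is \defin{computable} if the ideal balls containing it form an r.e.\ set. It is \defin{limit computable} if it is the limit of a computable sequence of ideal points, with no requirement on the speed. By Shoenfield's limit lemma, this amounts to being computable with the halting problem as an oracle.

The following standard facts hold uniformly in the data (see \cite[section 2]{GHR}).
\begin{itemize}
\item Recursive compactness is preserved by finite products, by intersections of uniform sequences, by removing a recursively open set, and by taking the image under a map computable on the set.
\item If $f$ is a real function computable on a recursively compact set $C$, the statement ``$f>0$ on $C$'' is semi-decidable.
\item If $f$ is injective and computable on a recursively compact set $C$, then $f^{-1}$ is computable on $f(C)$. Indeed, $f^{-1}(y)$ lies in an ideal ball $B$ exactly when $y\notin f(C\setminus B)$. A recursively compact singleton consists of a computable point.
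\item A nonempty recursively compact set contains a limit computable point. Indeed, the halting problem decides whether it meets a given finite intersection of closed ideal balls.
\end{itemize}

\subsection{Measures and dynamics}
The space $PM(X)$ of Borel probability measures carries the distance
\[
W(\mu,\nu)=\sup\Big\{\int f\,d\mu-\int f\,d\nu:\ f\text{ is $1$-Lipschitz}\Big\}\le1,
\]
which induces the weak topology and is jointly convex. It is a computable metric space, and it is recursively compact when $X$ is. Convex combinations and integrals of bounded computable functions are computable, and the measure of a recursively open set is lower semi-computable. If $T$ is computable on $X\setminus D$, the transfer operator $L_T\mu=T_*\mu$ is computable on $\{\mu:\mu(D)=0\}$. For these facts see \cite{HR} and \cite[sections 3 and 4]{GHR}.

In particular, for $V$ as in Theorem A, the set
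\begin{equation}\label{e.inv}
V\cap\M(T)=V\setminus\{\nu:W(\nu,L_T\nu)>0\}
\end{equation}
is recursively compact.

We write $\E^T_k(x)=\frac1k\sum_{i<k}\delta_{T^ix}$. The \defin{basin} of $\mu$ is the set of $x$ such that $\E^T_k(x)\to\mu$. An invariant measure is \defin{SRB} with respect to a reference measure if its basin has positive reference measure.

\section{Computing invariant measures in finite dimension}\label{s.finite}

\subsection{Locally finite-dimensional families}

\begin{proof}[Proof of Theorem A]
Intersecting the set \eqref{e.inv} with a small closed ideal ball, we get a recursively compact set $E$ with $\mu\in E\subset U$. Let $L$ be its affine span in the space of finite signed measures. Lowering $k$, we may assume $\dim L=k$. By Carath\'eodory's theorem, the convex hull $C$ of $E$ is the image of $E^{k+1}\times\Delta_k$ under $((\nu_i),(t_i))\mapsto\sum t_i\nu_i$, where $\Delta_k$ is the standard simplex. Hence $C$ is recursively compact. It consists of invariant probability measures. If $k=0$ then $C=\{\mu\}$ and we are done, so let $k\ge1$.

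Consider the computable functions
\[
x\mapsto\min\Big(1,\ n\max_{i\le p}\big(r_i-d(x,s_i)\big)^+\Big),
\]
with $n,p\in\N$, $s_i$ ideal and $r_i$ rational. As $n\to\infty$ they increase to the indicators of finite unions of ideal balls, so they separate finite signed measures. We can therefore choose $f_1,\dots,f_k$ among them so that $\pi(\nu)=(\int f_i\,d\nu)_{i\le k}$ is an affine bijection from $L$ to $\R^k$. As $\pi$ is injective and computable on $C$, its inverse is computable on $\pi(C)$. This proves (1).

The convex set $\pi(C)$ spans $\R^k$ affinely, so it has nonempty interior and its rational points are dense in it. Their preimages are computable elements of $C$. The affine map $\pi^{-1}:\R^k\to L$ is continuous for the total variation norm, and (2) follows.
\end{proof}

\subsection{Applications}
Taking $V=PM(X)$ and $D=\emptyset$ gives the following statement, which can also be derived from \cite{LZ}.

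\begin{corollary}\label{c.finite}
If a computable map of a recursively compact space has finitely many ergodic measures, then the computable invariant measures are dense in $\M(T)$ in total variation.
\end{corollary}

In \cite{GHR}, an absolutely continuous invariant measure is computed assuming that it is unique and has a bounded density. Both assumptions can be relaxed.

\begin{corollary}
Let $X$ be recursively compact, let $m\in PM(X)$ be computable, and let $T$ be computable outside an $m$-null set. Let $p>1$ be rational, and suppose that the invariant probability measures with density in $L^p(m)$ span a finite-dimensional space. Then the computable ones are dense among them in total variation.
\end{corollary}

\begin{proof}
Let $p'$ be the conjugate exponent and let $(g_i)$ be a computable sequence, dense in the nonnegative continuous functions. For rational $c>0$, the set
\[
V_c=\Big\{\nu:\int g_i\,d\nu\le c\,\|g_i\|_{L^{p'}(m)}\text{ for all }i\Big\}
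\]
is convex and recursively compact. By duality it consists of the measures having a density of $L^p$ norm at most $c$. Apply Theorem A to each $V_c$.
\end{proof}

\section{Recursively compact simplices}\label{s.simplices}

We give $Q=[0,1]^\N$ the distance $|z-z'|=\sum_{i\ge1}2^{-i}|z_i-z_i'|$. Its ideal points are the finitely supported rational sequences. A nonempty compact convex set $K\subset Q$ is a \defin{Choquet simplex} if each of its points is the barycenter of exactly one probability measure carried by the extreme points.

\subsection{Approximation from above}
A \emph{rational affine function} is an affine function of finitely many coordinates, with rational coefficients. A \defin{polytope} is a nonempty subset of $Q$ defined by finitely many inequalities $\ell\ge0$ with $\ell$ rational affine. A polytope is convex and recursively compact, and for each $s$ we can compute a finite $2^{-s}$-net of it, made of ideal points which belong to it.

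\begin{lemma}\label{l.poly}
A nonempty convex recursively compact set $K\subset Q$ is the intersection of a computable decreasing sequence of polytopes $(P_s)_{s\ge0}$.
\end{lemma}

\begin{proof}
Enumerate the rational affine functions $\ell_1,\ell_2,\dots$ which are strictly positive on $K$, and put $P_s=\{z\in Q:\ell_i(z)\ge0\text{ for }i\le s\}$. By the Hahn--Banach theorem in $\R^\N$, at each point of $Q\setminus K$ some $\ell_i$ is negative.
\end{proof}

By compactness $P_s\to K$ in the Hausdorff distance. In general the speed is not computable, and we cannot produce points of $K$. Our algorithms will only handle points of the sets $P_s$.

We use the theorem of Lazar and Lindenstrauss \cite[Theorem 5.2 and its corollary]{LL}: a metrizable Choquet simplex is affinely homeomorphic to the inverse limit of a sequence of finite-dimensional simplices with surjective affine bonding maps. Effective statements of a similar nature, for dimension groups, are proved in \cite{EGM}.

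\begin{lemma}\label{l.LL}
Let $K=\bigcap_sP_s$ as above be a Choquet simplex. Given $s$ and $\delta>0$, there are $s'>s$, rational affine functions $\ell_1,\dots,\ell_r$ with sum $1$, and ideal points $c_1,\dots,c_r\in P_s$ such that, for all $z\in P_{s'}$,
\[
\ell_j(z)>0\quad(1\le j\le r)\qquad\text{and}\qquad\Big|z-\sum_j\ell_j(z)c_j\Big|<\delta .
\]
\end{lemma}

\begin{proof}
A sufficiently high level of the inverse limit gives a continuous affine surjection $\pi$ from $K$ to a finite-dimensional simplex, with fibers of diameter less than $\delta/2$. Let $\ell_1,\dots,\ell_r$ be the barycentric coordinates of $\pi$, and let $c_j\in K$ lie over the $j$-th vertex. For $z\in K$, the points $z$ and $\sum\ell_j(z)c_j$ are in the same fiber.

We now make three small perturbations. Replace $\ell_j$ by $(1-t)\ell_j+t/r$ with $t>0$, to make it strictly positive. Next replace these functions by rational affine functions with sum $1$. This is possible because restrictions of continuous affine functions on $\R^\N$ are uniformly dense in the continuous affine functions on $K$ \cite[Corollary I.1.5]{Al}. Finally replace each $c_j$ by an ideal point of $P_s$. The required inequalities then hold on $K$. They define an open subset of $Q$, which contains $P_{s'}$ for large $s'$.
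\end{proof}

\subsection{Copies having no computable point}
For $c\in Q$ and $0<t<1$, let $g_{t,c}(z)=(1-t)z+tc$. In an infinite-dimensional simplex, any given point can be expelled by such a contraction, however small $t$ is.

\begin{lemma}\label{l.expel}
Let $K$ be an infinite-dimensional Choquet simplex, $z\in K$ and $0<t<1$. There is $c\in K$ such that $z\notin g_{t,c}(K)$.
\end{lemma}

\begin{proof}
If $c$ is extreme and $z\in g_{t,c}(K)$, then by uniqueness the measure representing $z$ has an atom of mass at least $t$ at $c$. This happens for at most $1/t$ points $c$. By the Krein--Milman theorem $K$ has infinitely many extreme points.
\end{proof}

\begin{theorem}\label{t.copy}
Every infinite-dimensional recursively compact Choquet simplex $K\subset Q$ is affinely homeomorphic to a recursively compact set $K'\subset Q$ without computable points.
\end{theorem}

\begin{proof}
Let $P_s$ be given by Lemma \ref{l.poly}, and let $N_s\subset P_s$ be a computable sequence of finite $2^{-s}$-nets of ideal points. Let $(\mathcal B_e)_{e\ge0}$ be an effective list of all r.e.\ sets of ideal balls, and put $t_e=2^{-e-2}$. We define affine maps $H_s:Q\to Q$, starting from the identity.

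Say that $e\le s$ is \emph{eligible} at stage $s$ if it has not been served before, and there are $c\in N_s$ and a ball $B(u,r)$ enumerated in $\mathcal B_e$ within $s$ steps such that
\begin{equation}\label{e.eligible}
|H_s(g_{t_e,c}(p))-u|>r+2^{-s}\qquad\text{for all }p\in N_s .
\end{equation}
This is decidable, as only finitely many rational numbers are involved. If some $e$ is eligible, we \emph{serve} the least one by setting $H_{s+1}=H_s\circ g_{t_e,c}$ for a corresponding $c$. Otherwise $H_{s+1}=H_s$.

Since $P_s$ is convex and contains $c$, the sets $H_s(P_s)$ decrease. Their intersection $K'$ is recursively compact. Each $e$ is served at most once, so $H_s$ converges uniformly to a map $H(z)=\lambda z+b$ with $\lambda\ge\prod_e(1-t_e)>0$. As $P_s\to K$, we get $K'=H(K)$, which is affinely homeomorphic to $K$.

Suppose that $x=H(z)$ is computable for some $z\in K$, and let $\mathcal B_e$ be the set of ideal balls containing $x$. If $e$ were served at stage $s$, then by \eqref{e.eligible} one of these balls would miss $H_{s+1}(P_s)\supset K'$, because $H_{s+1}$ is $1$-Lipschitz. So $e$ is never served.

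By Lemma \ref{l.expel} there is $c\in K$ such that $x$ is not in the compact set $Y=H(g_{t_e,c}(K))$. Fix $B(u,r)\in\mathcal B_e$ with $3r<\operatorname{dist}(x,Y)$, and points $c_s\in N_s$ tending to $c$. The sets $H_s(g_{t_e,c_s}(P_s))$ tend to $Y$ in the Hausdorff distance. Hence $e$ is eligible at every large stage. The smaller indices are served only finitely many times, so $e$ is eventually served, a contradiction.
\end{proof}

\section{Realizing simplices by analytic diffeomorphisms}\label{s.real}

In this section we prove Theorem C. The implication (3)$\Rightarrow$(2) is trivial. We first prove (2)$\Rightarrow$(1), and then turn to the construction giving (1)$\Rightarrow$(3).

\subsection{The necessary conditions}\label{ss.nec}
Let $T$ be a computable map of a recursively compact space $X$. Then $\M(T)$ is a Choquet simplex by the ergodic decomposition, and it is recursively compact by \eqref{e.inv}. Any set realized by $T$ inherits both properties. Note that $T$ always realizes some $K\subset Q$: use the map $\mu\mapsto(\int f_i\,d\mu)_i$, where $(f_i)$ is a computable dense sequence in $C(X,[0,1])$. Since computable maps preserve limit computability, the next proposition completes the proof of (2)$\Rightarrow$(1).

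\begin{proposition}
If $\mu\in\M(T)$ is SRB with respect to a computable measure $m$, then $\mu$ is limit computable.
\end{proposition}

\begin{proof}
Let $B$ be the basin. Approximating $1_B$ in $L^1(m)$ by a nonnegative computable function and normalizing, we get a computable probability measure $m'$ with $p=m'(B)>1/2$. The functions $\Phi_n(\nu)=\int W(\E^T_n(x),\nu)\,dm'(x)$ are uniformly computable and $1$-Lipschitz. Using a finite net of $PM(X)$, compute an ideal measure $\nu_n$ with $\Phi_n(\nu_n)\le\min\Phi_n+2^{-n}$. The triangle inequality, applied separately on $B$ and on its complement, gives
\[
2^{-n}\ge\Phi_n(\nu_n)-\Phi_n(\mu)\ge(2p-1)W(\nu_n,\mu)-2\int_BW(\E^T_n(x),\mu)\,dm'(x).
\]
The last integral tends to $0$, so $\nu_n\to\mu$.
\end{proof}

\subsection{Entire changes of coordinates}
Let $\T=\R/\Z$. We give $\T^2\subset\C^2/\Z^2$ the distance induced by the maximum norm, and write $\Omega_r=\{|\operatorname{Im}u|,|\operatorname{Im}v|<r\}\subset\C^2/\Z^2$. Lebesgue measure is denoted by $\Leb$ on $\T$ and by $m$ on $\T^2$. Put $R_t(u,v)=(u+t,v)$.

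For a real trigonometric polynomial $p$ with rational coefficients, define
\[
A_p(u,v)=(u+p(v),v),\qquad
B_p(u,v)=\left(\frac{\int_0^ue^{p(s)}ds}{\int_0^1e^{p(s)}ds},\,v\right),\qquad
J(u,v)=(u,v-u).
\]
Let $\F$ be the set of finite compositions of maps $A_p$ and $B_p$, and let $\G$ be the set of finite compositions of maps $A_p$, $B_p$ and $J$. Their elements are given to algorithms as words in the generators. Every $G\in\G$ is an analytic diffeomorphism of $\T^2$, and extends to a holomorphic self-map of $\C^2/\Z^2$ with nowhere vanishing Jacobian. This extension, its derivative, and the inverse of $G$ on $\T^2$ are computable from the word.

To $G\in\G$ we associate the following objects.
\begin{itemize}
\item The periodic flow $\phi^G_t=G^{-1}R_tG$ on $\T^2$. Its generator $Z_G=(DG)^{-1}(1,0)$ is holomorphic on all of $\C^2/\Z^2$.
\item The \defin{height} $h_G:\T^2\to\T$, which is the second coordinate of $G$. Its level circles are the orbits of the flow.
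\item For $y\in\T$, the image $\mu^G_y$ of $\Leb$ under $t\mapsto G^{-1}(t,y)$. It is invariant under the flow, is carried by $\{h_G=y\}$, and depends computably on $y$.
\end{itemize}

Let $F(u,v)=(F_v(u),v)$, where the $F_v$ are increasing homeomorphisms of $\R$ depending continuously on $v\in\T$, with $F_v(u+1)=F_v(u)+1$. Every word in $\F$ has this form. Put
\[
\theta^F_y(t)=y+F_y^{-1}(t),\qquad\kappa^F_y=(\theta^F_y)_*\Leb .
\]
Each $\theta^F_y$ is an orientation preserving homeomorphism of $\T$. The next lemma says that the family $(\kappa^F_y)_y$ is essentially arbitrary. Its proof uses the splitting argument familiar from Anders\'en--Lempert theory \cite{AL}.

\begin{lemma}\label{l.kernel}
For every continuous map $y\mapsto\kappa_y$ from $\T$ to $PM(\T)$ and every $\delta>0$, there is $F\in\F$ with $W(\kappa^F_y,\kappa_y)<\delta$ for all $y$.
\end{lemma}

\begin{proof}
After convolution in both variables, we may assume that $\kappa_y$ has a density $f(y,\cdot)$, where $f$ is smooth and positive on $\T^2$. For $F_y(u)=\int_0^uf(y,y+s)\,ds$ we have $\kappa^F_y=\kappa_y$. The homeomorphisms of $\T^2$ form a topological group under uniform convergence. It is thus enough to show that this $F$ belongs to the closure $\overline\F$ of $\F$ in that group. Note that $\overline\F$ is a semigroup.

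It contains $(u,v)\mapsto(u+a(v),v)$ for every smooth $a:\T\to\R$. It also contains $(u,v)\mapsto(\psi(u),v)$ for every smooth orientation preserving circle diffeomorphism $\psi$: approximate $\log\psi'$ by $p$ and compose $B_p$ with a translation. If $b>0$ is smooth, the diffeomorphism $\psi$ with $\psi'$ proportional to $1/b$ conjugates the field $a(v)b(u)\partial_u$ to a constant multiple of $a(v)\partial_u$. Hence the flow of $a(v)b(u)\partial_u$ lies in $\overline\F$.

Every trigonometric polynomial $w(u,v)$ is a finite sum of products $a(v)b(u)$ with $b>0$. By the Lie--Trotter product formula, the flow of $w\partial_u$ lies in $\overline\F$. By approximation the same holds for every smooth $w$. Freezing time on short intervals, we see that $\overline\F$ contains the time-one map of every smooth time-dependent field $w_t\partial_u$. The isotopy $(u,v)\mapsto((1-t)u+tF_v(u),v)$ shows that $F$ is such a map.
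\end{proof}

For $F\in\F$ and $N\ge1$, let $F^{[N]}(u,v)=(F_v(Nu)/N,v)$. This operation respects composition, and it sends $A_p$ to $A_{p/N}$ and $B_p$ to $B_{p(N\cdot)}$. So $F^{[N]}\in\F$.

\begin{lemma}\label{l.step}
Fix $G\in\G$ and $F\in\F$, and put $G'=F^{[N]}J^NG$. Then $\phi^{G'}_\alpha=\phi^G_\alpha$ whenever $N\alpha\in\Z$, and
\begin{equation}\label{e.height}
h_G\big(G'^{-1}(t,y)\big)=\theta^F_y(Nt).
\end{equation}
Moreover, as $N\to\infty$:
\begin{enumerate}
\item $\mu^{G'}_y\to\int\mu^G_v\,d\kappa^F_y(v)$, uniformly in $y$;
\item $(h_{G'})_*m\to\Leb$ weakly;
\item the distance from $x$ to $\{h_{G'}=y\}$ tends to $0$, uniformly in $x$ and $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\T^2$, both $F^{[N]}$ and $J^N$ commute with $R_{1/N}$, which gives the first assertion. Formula \eqref{e.height} follows from
\[
GG'^{-1}(t,y)=\Big(\tfrac1NF_y^{-1}(Nt),\ y+F_y^{-1}(Nt)\Big).
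\]

(1) The measure $G_*\mu^{G'}_y$ is $R_{1/N}$-invariant, and its second marginal is $\kappa^F_y$. Averaging its images under $R_t$, $0\le t\le1/N$, moves it by at most $1/N$ and produces $\Leb\times\kappa^F_y$. Now apply the Lipschitz map $G^{-1}$.

(2) In the coordinates $(u,v)=G(x)$ we have $h_{G'}=v-Nu$. The $j$-th Fourier coefficient of $(h_{G'})_*m$ is therefore the coefficient of $G_*m$ at $(-jN,j)$. For $j\ne0$ it tends to $0$, because $G_*m$ is absolutely continuous.

(3) The circle $\{v-Nu=y\}$ is $1/N$-dense, and $G^{-1}$ is Lipschitz.
\end{proof}

\subsection{The construction}
Let $K$ and $\zeta$ be as in Theorem C (1), and let $P_s$ be given by Lemma \ref{l.poly}. Put
\[
\eps_n=2^{-n-3},\qquad a_n=1-3\eps_n,\qquad w_n=1-2\eps_n,\qquad b_n=1-\eps_n .
\]
At stage $n$ we have the following finite data:
\begin{itemize}
\item a map $G_n\in\G$, a rational $\alpha_n$, and an integer $q_n\ge1$ with $q_n\alpha_n\in\Z$;
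\item a polytope $C_n=P_{s_n}$, and finitely many rational affine functions $\ell_{n,j}$ with sum $1$, strictly positive on $C_n$;
\item distinct rational heights $v_{n,j}\in(b_n,1)$, one for each $\ell_{n,j}$;
\item a rational tolerance $\eta_n\in(0,\eps_n]$.
\end{itemize}
We write $h_n=h_{G_n}$ and $\mu^n_y=\mu^{G_n}_y$, and define
\[
T_n=\phi^{G_n}_{\alpha_n},\qquad k_n=q_n/\eps_n,\qquad\lambda_n=\mu^n_{w_n},\qquad
\Psi_n(z)=\sum_j\ell_{n,j}(z)\,\mu^n_{v_{n,j}}\quad(z\in C_n).
\]
Thus $\Psi_n$ is an affine map from $C_n$ to $\M(T_n)$. The circles with heights in $(b_n,1)$ serve to encode the simplex. Those with heights in $[0,b_n]$ will cover most of the area, and their measures will be close to the future SRB measure.

Fix a computable sequence of ideal points $\zeta'_n\to\zeta$. Once $C_n$ is known, compute a finite $2^{-n}$-net of ideal points of $C_n$, and let $\zeta_n$ be a point of the net closest to $\zeta_n'$. As $\zeta\in C_n$, we have $|\zeta_n-\zeta_n'|\le|\zeta-\zeta_n'|+2^{-n}$. Hence $\zeta_n\to\zeta$.

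We start with $G_0=\mathrm{id}$, $\alpha_0=0$, $q_0=1$, $C_0=P_0$, $\eta_0=\eps_0$, the single function $\ell_{0,1}=1$, and any allowed height. We pass from $n$ to $n+1$ in four steps.

\medskip\noindent\emph{Step 1: the simplex.}
By Lemma \ref{l.LL} and the uniform continuity of $\Psi_n$, we can choose $s_{n+1}>s_n$, the functions $\ell_{n+1,j}$, and ideal points $c_j\in C_n$ so that the map $\rho(z)=\sum_j\ell_{n+1,j}(z)c_j\in C_n$ satisfies
\begin{equation}\tag{C1}\label{C1}
|z-\rho(z)|<\eps_{n+1},\qquad W\big(\Psi_n(z),\Psi_n(\rho(z))\big)<\eta_n\qquad(z\in C_{n+1}).
\end{equation}
Choose the heights $v_{n+1,j}$. For $z\in C_n$ put $\sigma(z)=\sum_i\ell_{n,i}(z)\delta_{v_{n,i}}\in PM(\T)$. Let $(\kappa_y)_{0\le y\le1}$ be the piecewise affine loop in $PM(\T)$ interpolating the values
\[
\kappa_0=\kappa_{a_{n+1}}=\kappa_1=\delta_{w_n},\qquad
\kappa_{w_{n+1}}=\kappa_{b_{n+1}}=\sigma(\zeta_n),\qquad
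\kappa_{v_{n+1,j}}=\sigma(c_j).
\]
Put $\gamma^n_y=\int\mu^n_v\,d\kappa_y(v)$. This loop has the following properties:
\begin{enumerate}
\item[(a)] $\gamma^n_{v_{n+1,j}}=\Psi_n(c_j)$ and $\gamma^n_{w_{n+1}}=\Psi_n(\zeta_n)$;
\item[(b)] every $\gamma^n_y$ lies in the convex hull of $\{\lambda_n\}\cup\Psi_n(C_n)$, which is compact;
\item[(c)] for $y\in[0,b_{n+1}]$, $\gamma^n_y$ lies on the segment from $\lambda_n$ to $\Psi_n(\zeta_n)$.
\end{enumerate}

\medskip\noindent\emph{Step 2: the coordinates.}
Choose $F\in\F$ and a positive multiple $N$ of $q_n$ such that $G_{n+1}=F^{[N]}J^NG_n$ satisfies
\begin{align}
&W(\mu^{n+1}_y,\gamma^n_y)<\eta_n&&(y\in\T),\tag{C2}\label{C2}\\
&\kappa^F_y\big((a_n,b_n)\big)>1-\eps_n&&(y\in[0,a_{n+1}]),\tag{C3}\label{C3}\\
&m\{h_{n+1}\in(0,a_{n+1})\}>1-4\eps_{n+1},\tag{C4}\label{C4}\\
&d(x,\{h_{n+1}=y\})<\eps_{n+1}&&(x\in\T^2,\ y\in\T).\tag{C5}\label{C5}
\end{align}
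To see that this is possible, use Lemma \ref{l.kernel} to make $\kappa^F$ so close to $\kappa$ that, for all $y$, we have $W(\kappa^F_y,\kappa_y)<\eps_n^2$ and $\int\mu^n_v\,d\kappa^F_y(v)$ is within $\eta_n/2$ of $\gamma^n_y$. Markov's inequality gives \eqref{C3}, since $\kappa_y=\delta_{w_n}$ on $[0,a_{n+1}]$. Lemma \ref{l.step} gives the other conditions for large $N$.

\medskip\noindent\emph{Step 3: the rotation.}
Choose an integer $M\ge1/\eps_n$ such that, with $q_{n+1}=NM$ and $\alpha_{n+1}=\alpha_n+1/q_{n+1}$,
\begin{gather}
\max_{\overline{\Omega}_2}\|Z_{G_{n+1}}\|<\eta_n\,q_{n+1},\tag{C6}\label{C6}\\
W\Big(\E^{T_{n+1}}_{q_{n+1}}(x),\mu^{n+1}_{h_{n+1}(x)}\Big)<\eps_{n+1},\qquad
\min_{0\le i<q_{n+1}}d(T_{n+1}^ix,x')<\eps_{n+1}\tag{C7}\label{C7}
\end{gather}
for all $x,x'\in\T^2$. Every large $M$ works. Indeed, the reduced denominator $q$ of $\alpha_{n+1}$ divides $q_{n+1}$ and tends to infinity with $M$. The orbit segment in \eqref{C7} visits equally often the $q$ points $\phi^{G_{n+1}}_{i/q}(x)$. So \eqref{C7} follows from the uniform continuity of $G_{n+1}^{-1}$ and from \eqref{C5}.

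\medskip\noindent\emph{Step 4: the tolerance.}
Compute a Lipschitz constant $L\ge2$ for $T_{n+1}$. Choose a positive rational $\eta_{n+1}\le\eta_n/2$ such that $2\eta_{n+1}L^{k_{n+1}}<\eps_{n+1}$ and
\begin{equation}\tag{C8}\label{C8}
W\big(\Psi_{n+1}(z),\Psi_{n+1}(z')\big)>8\eta_{n+1}\qquad(z,z'\in C_{n+1},\ |z-z'|\ge2\eps_{n+1}).
\end{equation}
The measures $\mu^{n+1}_{v_{n+1,j}}$ have disjoint supports. So $\Psi_{n+1}(z)=\Psi_{n+1}(z')$ implies $\rho(z)=\rho(z')$, and then $|z-z'|<2\eps_{n+1}$ by \eqref{C1}. By compactness, \eqref{C8} holds for small $\eta_{n+1}$. The other inequality ensures that every map $S:\T^2\to\T^2$ satisfies, for the uniform distance,
\begin{equation}\tag{C9}\label{C9}
d(S,T_{n+1})\le2\eta_{n+1}\ \Longrightarrow\ d(S^i,T_{n+1}^i)\le\eps_{n+1}\quad(0\le i\le k_{n+1}).
\end{equation}

\medskip
\emph{The construction is effective.} In each step we choose finite data, and we have shown that a valid choice exists whatever the earlier valid choices were. Condition \eqref{C4} is a strict lower bound on the measure of a recursively open set. The positivity of the $\ell_{n+1,j}$ and the other conditions among \eqref{C1}--\eqref{C8} are strict inequalities between computable functions on recursively compact sets. For \eqref{C3}, note that the left-hand side equals $F_y(b_n-y)-F_y(a_n-y)$. All these conditions are semi-decidable, so each step can be carried out by an exhaustive search. The procedure is uniform in the descriptions of $K$ and $\zeta$.

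\subsection{The limit map and its invariant measures}

\begin{proposition}\label{p.limit}
The maps $T_n$ converge to a computable minimal real-analytic diffeomorphism $T$, and $d(T_l,T_n)\le2\eta_n$ and $d(T,T_n)\le2\eta_n$ for all $l\ge n$.
\end{proposition}

\begin{proof}
Since $N\alpha_n\in\Z$, Lemma \ref{l.step} gives $T_n=\phi^{G_{n+1}}_{\alpha_n}$. Thus
\[
T_{n+1}^{\pm1}=\phi^{G_{n+1}}_{\pm1/q_{n+1}}\circ T_n^{\pm1}.
\]
By \eqref{C6}, for real $|t|\le1/q_{n+1}$ the time-$t$ map of $Z_{G_{n+1}}$ is defined and holomorphic on $\Omega_{3/2}$, and moves points by less than $\eta_n$. We have $T_0=\mathrm{id}$ and $\sum\eta_n\le1/4$. By induction, $T_n^{\pm1}$ extend to holomorphic maps $\Omega_1\to\Omega_{5/4}$, with $d(T_{n+1}^{\pm1},T_n^{\pm1})\le\eta_n$ on $\Omega_1$. The two limits are holomorphic on $\Omega_1$, preserve $\T^2$, and are inverse to each other there.

The stated bounds follow, and they show that $T$ is computable. By \eqref{C7} and \eqref{C9}, every orbit of $T$ is $2\eps_n$-dense for every $n\ge1$. So $T$ is minimal.
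\end{proof}

\begin{proposition}\label{p.Psi}
On $K$, the maps $\Psi_n$ converge to a computable affine bijection $\Psi:K\to\M(T)$ with computable inverse. Moreover, $\lambda_n$ and $\Psi_n(\zeta_n)$ both tend to $\Psi(\zeta)$.
\end{proposition}

\begin{proof}
Let $z\in C_{n+1}$. By (a) and \eqref{C2}, $\Psi_{n+1}(z)$ is within $\eta_n$ of $\sum_j\ell_{n+1,j}(z)\Psi_n(c_j)=\Psi_n(\rho(z))$. By \eqref{C1} it is within $2\eta_n$ of $\Psi_n(z)$. Summing,
\begin{equation}\label{e.cauchy}
W(\Psi_l(z),\Psi_n(z))\le4\eta_n\qquad(l\ge n,\ z\in C_l).
\end{equation}
So the limit $\Psi$ exists on $K$, and it is affine and computable. It is injective by \eqref{C8} and \eqref{e.cauchy}, hence its inverse is computable. Since $\Psi_n(z)$ is $T_n$-invariant and $T_n\to T$ uniformly, $\Psi(z)$ is $T$-invariant.

We claim that, along any subsequence,
\begin{equation}\label{e.diag}
z_l\in C_l,\ z_l\to z\quad\Longrightarrow\quad z\in K,\ \Psi_l(z_l)\to\Psi(z).
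\end{equation}
Indeed $z\in\bigcap C_l=K$. For fixed $n$, the continuity of $\Psi_n$ and \eqref{e.cauchy} give $\limsup_lW(\Psi_l(z_l),\Psi(z))\le8\eta_n$, which proves the claim. In particular $\Psi_n(\zeta_n)\to\Psi(\zeta)$. By (a) and \eqref{C2}, $\lambda_{n+1}$ has the same limit.

It remains to prove that $\Psi$ is onto. Let $\mu\in\M(T)$, so that $\mu=\int\E^T_{q_{n+1}}(x)\,d\mu(x)$. By \eqref{C9}, \eqref{C7} and \eqref{C2}, $\mu$ is within $2\eps_{n+1}+\eta_n$ of $\int\gamma^n_{h_{n+1}(x)}\,d\mu(x)$. By (b), this measure equals $t_n\lambda_n+(1-t_n)\Psi_n(z_n)$ for some $t_n\in[0,1]$ and $z_n\in C_n$. Take a subsequence along which $t_n\to t$ and $z_n\to z$. Then \eqref{e.diag} gives $\mu=\Psi(t\zeta+(1-t)z)$.
\end{proof}

\subsection{The SRB measure}
Here we must control the averages at all times, including those at which an orbit has covered only a small part of a circle of stage $n+1$. What makes this possible is that the height $h_n$ varies monotonically along such a circle.

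\begin{proposition}\label{p.srb}
The basin of $\nu=\Psi(\zeta)$ has full Lebesgue measure.
\end{proposition}

\begin{proof}
By (c), \eqref{C2} and Proposition \ref{p.Psi},
\[
\tau_n:=\sup_{y\in[0,b_n]}W(\mu^n_y,\nu)\longrightarrow0 .
\]
By \eqref{C4} and the Borel--Cantelli lemma, for almost every $x$ there is $n_0\ge1$ such that $h_n(x)\in(0,a_n)$ for all $n\ge n_0$. Fix such an $x$, and let $n\ge n_0$ and $k_n\le k\le k_{n+1}$. Let $F,N,M$ be the data used to pass from $n$ to $n+1$. Put $S=T_{n+1}$, $x_i=S^ix$ and $(t,y)=G_{n+1}(x)$. By \eqref{e.height},
\[
h_n(x_i)=\theta^F_y(Nt+i/M).
\]

We claim that at most $4\eps_nk$ indices $0\le i<k$ satisfy $h_n(x_i)\notin[0,b_n]$. Since $y\in(0,a_{n+1})$, condition \eqref{C3} says that the arc $I=(\theta^F_y)^{-1}((a_n,b_n))$ has length greater than $1-\eps_n$. The homeomorphism $\theta^F_y$ preserves orientation, and $\theta^F_y(Nt)\in(0,a_n)$. So a parameter increasing from $Nt$ must cross the whole of $I$ before its image leaves $[0,b_n]$. Hence there is no exceptional index if $k\le M/2$. Among any $M$ consecutive indices, at most $\eps_nM+1\le2\eps_nM$ have $Nt+i/M\notin I$. For $k>M/2$ the number of exceptional indices is therefore at most $2\eps_nM\lceil k/M\rceil\le4\eps_nk$. This proves the claim.

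We now have four estimates:
\begin{align*}
W\big(\E^T_k(x),\E^S_k(x)\big)&\le\eps_{n+1},\\
W\Big(\E^S_k(x),\frac1k\sum_{i<k}\E^S_{q_n}(x_i)\Big)&\le\frac{q_n}{k}\le\eps_n,\\
W\big(\E^S_{q_n}(x_i),\mu^n_{h_n(x_i)}\big)&\le2\eps_n,\\
W\Big(\frac1k\sum_{i<k}\mu^n_{h_n(x_i)},\nu\Big)&\le\tau_n+4\eps_n .
\end{align*}
The first follows from \eqref{C9}. The second holds because the average in it equals $\frac1{q_n}\sum_{r<q_n}\E^S_k(x_r)$. The third follows from \eqref{C9} and \eqref{C7} for $T_n$. The fourth follows from the claim. Altogether $W(\E^T_k(x),\nu)\le\tau_n+8\eps_n$. As $k_n$ increases to infinity, $\E^T_k(x)\to\nu$.
\end{proof}

Propositions \ref{p.limit}, \ref{p.Psi} and \ref{p.srb} complete the proof of Theorem C. The computability of the sequences $(P_s)$ and $(\zeta_n')$ was used only to make the choices effective. Without it, the same construction gives the following.

\begin{corollary}
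For every metrizable Choquet simplex $K$ and every $\zeta\in K$, there are a minimal real-analytic diffeomorphism $T$ of $\T^2$ and an affine homeomorphism $\Psi:K\to\M(T)$ such that the basin of $\Psi(\zeta)$ has full Lebesgue measure.
\end{corollary}

\section{Analytic systems with non-computable invariant measures}\label{s.examples}

Every recursively compact simplex has a limit computable point (subsection \ref{ss.compact}). So Theorem C can be applied without specifying $\zeta$.

\subsection{Finite dimension is the threshold}

\begin{proof}[Proof of Theorem B]
A finite-dimensional Choquet simplex has finitely many extreme points, so (1)$\Rightarrow$(2) follows from Corollary \ref{c.finite}. The implication (2)$\Rightarrow$(3) is trivial. Suppose that $K$ is infinite-dimensional. By subsection \ref{ss.nec}, we may regard it as a recursively compact subset of $Q$. Theorem \ref{t.copy} gives a recursively compact affine copy $K'$ without computable points. By Theorem C, $K'$ is realized by a computable minimal analytic diffeomorphism $T$. Since $\Psi^{-1}$ is computable, $T$ has no computable invariant measure. Hence (3) fails.
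\end{proof}

\begin{remark}
Theorem B concerns hypotheses on the shape of the whole set $\M(T)$. An individual system with infinitely many ergodic measures may of course have computable ones, and a well chosen class $V$ in Theorem A is a way to find them.
\end{remark}

\subsection{Countably many ergodic measures}
For one of the simplest infinite-dimensional simplices we can say exactly how hard the problem may become.

\begin{proposition}\label{p.countable}
Let $A_0,A_1$ be disjoint r.e.\ sets of positive integers. There is a computable minimal real-analytic diffeomorphism of $\T^2$ whose ergodic measures form a convergent sequence together with its limit, and such that from any invariant measure one can compute a set containing $A_0$ and disjoint from $A_1$.
\end{proposition}

\begin{proof}
Let $K$ be the set of $z\in Q$ such that $\sum_iz_i\le1$ and
\[
z_{2n}\ge2^{-n-1},\ z_{2n-1}=0\quad(n\in A_0),\qquad
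z_{2n-1}\ge2^{-n-1},\ z_{2n}=0\quad(n\in A_1).
\]
Its complement is recursively open, so $K$ is recursively compact. Let $b_i$ be the lower bound imposed on $z_i$, with $b_i=0$ if there is none, so that $\sum b_i\le1/2$. Let $I$ be the infinite set of coordinates which are not forced to vanish. The map $z\mapsto(z-b)/(1-\sum b_i)$ identifies $K$ with the nonnegative sequences on $I$ of sum at most $1$. These are the probability measures on the one-point compactification $I\cup\{\infty\}$. So $K$ is a Choquet simplex whose set of extreme points is homeomorphic to $I\cup\{\infty\}$.

Given $z\in K$ and $n$, compute a rational number within $2^{-n-2}$ of $z_{2n}-z_{2n-1}$, and accept $n$ if it is positive. This accepts all of $A_0$ and nothing in $A_1$. Now apply Theorem C.
\end{proof}

Let $(\varphi_n)$ list the partial recursive functions and take $A_i=\{n:\varphi_n(n)=i\}$. No recursive set separates this pair, which gives the first example of the introduction. In fact a separating set computes a path through every infinite computable binary tree (see \cite[chapter 2]{DH}), and hence a point in every nonempty recursively compact set. So each invariant measure of this one diffeomorphism computes some invariant measure of \emph{every} computable map of a recursively compact space.

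\subsection{Finitely many ergodic measures}
Finally, we show that the conclusion of Theorem A cannot be improved in two natural ways when the dimension is positive. First, the measure $\mu$ itself need not be computable, even if it is ergodic and SRB. The following is an analytic version, with an SRB measure, of the example in \cite{CFHR}.

\begin{proposition}
For every $k\ge2$ there is a computable minimal real-analytic diffeomorphism of $\T^2$ with exactly $k$ ergodic measures, none of them computable, one of which has a basin of full Lebesgue measure.
\end{proposition}

\begin{proof}
Let $\tau\in(0,1/k)$ be lower semi-computable and not computable. The set
\[
K=\Big\{z\in Q:\ z_i\ge\tau\text{ for }i\le k,\ \ \sum_{i\le k}z_i=1,\ \ z_i=0\text{ for }i>k\Big\}
\]
is a recursively compact simplex with $k$ vertices. Each vertex is limit computable and has a coordinate equal to $\tau$. Apply Theorem C with a vertex as $\zeta$.
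\end{proof}

Second, for uniquely ergodic systems a single algorithm finds the invariant measure from a description of the map \cite{GHR}. This uniformity is lost as soon as there are two ergodic measures.

\begin{proposition}
No algorithm, given a program for a minimal real-analytic diffeomorphism of $\T^2$ with exactly two ergodic measures, always outputs a program for one of its invariant measures.
\end{proposition}

\begin{proof}
Let $A_0,A_1$ be disjoint r.e.\ sets which no recursive set separates. On the first coordinate axis of $Q$, let $K_n$ be $[0,\frac13]$ if $n\in A_0$, $[\frac23,1]$ if $n\in A_1$, and $[0,1]$ otherwise. These segments are uniformly recursively compact, and their left endpoints are uniformly limit computable. Theorem C realizes them uniformly. An algorithm as in the statement would thus compute a point of $K_n$ from $n$. Approximating this point by a rational within $1/10$ and comparing with $1/2$ would separate $A_0$ from $A_1$.
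\end{proof}

\end{document}
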